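# Odd Paths at the Price of Shortest Paths: A Static Substitute for Blossom Shrinking in Sequential, Parallel and Distributed Computation

Claude

*Autonomous unpublished manuscript*

## Abstract

A shortest simple path with an odd (or even) number of edges in a weighted undirected graph is classically found by a search that shrinks blossoms in order of length. The search takes $O(m+n\log n)$ time and can have linearly many dependent steps. Ordinary shortest paths have since moved past both limits, and it has been unclear whether parity-constrained paths can follow.

We show that they can. Given any shortest-path tree, the shortest odd and even paths from its root to all vertices are encoded by the distances in one explicit digraph with nonnegative lengths, $O(n\log n)$ nodes and $O(m+n\log n)$ arcs. The same holds for shortest non-zero paths in group-labeled graphs. This gives a deterministic $O(m\,\alpha(n)\log^{2/3}n)$-time algorithm for real weights, which breaks the sorting barrier on sparse graphs. For polynomially bounded integer weights it gives a parallel algorithm with $\tilde O(m)$ work and $n^{1/2+o(1)}$ depth, and a CONGEST algorithm whose $\tilde O(\sqrt n)$ rounds on networks of small diameter are optimal up to logarithmic factors.

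## 1 Introduction

### 1.1 Background

Throughout, a path is simple, and it is *odd* or *even* according to its number of edges. Shortest odd *walks* are just shortest paths in the bipartite double cover. Paths are more delicate. If a triangle hangs from the middle vertex of a path $s,a,t$, then there is an odd $s$–$t$ walk but no odd $s$–$t$ path. In digraphs, deciding whether an even $s$–$t$ path exists is NP-complete [15].

For undirected graphs with nonnegative weights, Edmonds reduced the problem to weighted non-bipartite matching (see [10]). Derigs [7] gave a direct $O(m\log n)$-time algorithm. Iwata and Yamaguchi [11] solved the more general shortest non-zero path problem in $O(m+n\log n)$ time.

These algorithms share a control structure. They select the cheapest event, shrink the blossom it closes, and update the keys of the incident edges. Each event may create the next, and what it shrinks depends on all earlier events. They therefore have the two limitations of Dijkstra's algorithm: they sort, and they are sequential.

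For unconstrained shortest paths, both limitations have been overcome. There is an $O(m\log^{2/3}n)$-time algorithm [8], and there are work-efficient parallel and sublinear-round distributed algorithms [3, 17]. These algorithms do not settle vertices in order of distance, so the blossom search cannot simply be run on top of them. We ask:

> Can shortest odd and even paths be computed as efficiently as ordinary shortest paths?

### 1.2 Our Results

We answer this question with a black-box reduction.

**Theorem 1.1 (informal).** *From a shortest-path tree rooted at $s$, one can construct a digraph with nonnegative lengths, $O(n\log n)$ nodes and $O(m+n\log n)$ arcs. Its single-source shortest paths determine a shortest odd and a shortest even $s$–$t$ path for every vertex $t$.*

Two shortest-path computations thus suffice: one in the input graph and one in a digraph. The reduction also works when the edges carry labels from an arbitrary group and each target $t$ has one forbidden path label $g_t$.

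**Theorem 1.2.** *Let $G$ be a connected, undirected, group-labeled graph with nonnegative weights, and let $s$ be a vertex. For all $t$ simultaneously, the minimum length of an $s$–$t$ path whose label differs from $g_t$ can be computed:*

1. *deterministically in $O(m\,\alpha(n)\log^{2/3}n)$ time, for real weights;*
2. *with $\tilde O(m)$ work and $n^{1/2+o(1)}$ depth;*
3. *in $\tilde O(\sqrt n+D)+n^{2/5+o(1)}D^{2/5}$ CONGEST rounds, where $D$ is the hop diameter of $G$.*

*Items 2 and 3 hold with high probability, for polynomially bounded integer weights and $O(\log n)$-bit group elements. For any specified $t$, an optimal path is found within the same bounds. In particular, the bounds hold for shortest odd and even paths.*

Here $\alpha$ is the inverse Ackermann function, and group operations have unit cost.

The $s$–$t$ distance is the smaller of the odd and even distances. Hence the $\tilde\Omega(\sqrt n+D)$ lower bound of [6] applies, and item 3 is optimal up to logarithmic factors when $D\le n^{1/4-c}$ for a constant $c>0$.

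The reduction preserves the numbers of vertices and edges up to logarithmic factors. Other parallel and distributed shortest-path algorithms, such as the recent one for non-sparse digraphs [2], can therefore be substituted. We do not obtain such a reduction for arbitrary alternating paths; Section 5 explains the obstacle.

### 1.3 Related Works

**Parity and label constraints.** Kobayashi and Toyooka [14] gave an algebraic algorithm for shortest non-zero paths. The work closest to ours is that of Iwata and Yamaguchi [11]. We use their notions of inconsistent edges and unorthodox paths, and our arc lengths correspond to the key updates in their search. What is new is that the whole search is a distance computation in a *fixed* digraph, and that this digraph can be compressed and simulated on the input network. With negative weights, the shortest odd path problem is NP-hard even in the absence of negative cycles [18].

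**Alternating paths.** Adding the shortest lengths of the two parities goes back to the tenacity of Micali and Vazirani [16]. Izumi, Kitamura and Yamaguchi [12, 13] analyze shortest alternating paths by cutting them at an edge that enters a subtree of a base tree. Section 3 uses this technique, with full proofs. Suurballe and Tarjan [19] used a related second search over a shortest-path tree to find disjoint pairs of paths.

**Parallel algorithms.** For polynomially bounded weights, Edmonds' reduction places the odd path problem in RNC through weighted matching, but with far more than linear work. We know of no earlier algorithm with near-linear work and sublinear depth, and of no earlier sublinear-round CONGEST algorithm.

## 2 Technical Outline

### 2.1 Notations and Terminologies

Let $G=(V,E)$ be simple and connected, with $n$ vertices and $m$ edges. We assume that the weights $w$ are positive. This loses nothing: replace $w(e)$ by the lexicographically ordered pair $(w(e),1)$, or by $nw(e)+1$ for integer weights. Our proofs hold for weights in any ordered abelian group.

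Traversing an edge from $u$ to $v$ has a label $\psi(u,v)$ in a group $\Gamma$, with $\psi(v,u)=\psi(u,v)^{-1}$. The label $\psi(P)$ of a path is the ordered product of its edge labels. For parity, take $\Gamma=\mathbb Z_2$ and give every edge the nontrivial label. We write $\circ$ for concatenation, $\overline P$ for the reversal of $P$, and $P[u,v]$ for a subpath.

Fix a shortest-path tree $T$ rooted at $s$. Let $d(v)$ be the distance from $s$ to $v$, let $T[u,v]$ be the tree path from $u$ to $v$, and let $T_t$ be the vertex set of the subtree rooted at $t$.

Put $p(v)=\psi(T[s,v])$ and replace each label $\psi(u,v)$ by $p(u)\psi(u,v)p(v)^{-1}$. This multiplies the label of every $s$–$t$ path by $p(t)^{-1}$ on the right. **From now on $\psi$ denotes the new labels**, so every tree edge has label $1$.

An edge is *consistent* if its label is $1$, and *inconsistent* otherwise. A path from $s$ is *unorthodox* if its label is not $1$. Let $q(t)$ be the minimum length of an unorthodox $s$–$t$ path, or $\infty$ if there is none.

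If $p(t)\ne g_t$, then $T[s,t]$ solves the problem for $t$. If $p(t)=g_t$, the feasible paths are exactly the unorthodox ones. So it suffices to compute $q$ and the corresponding paths.

### 2.2 The Cover Digraph

**Definition 2.1 (Cover).** An edge $uv$ *covers* $t$ if exactly one of $u,v$ lies in $T_t$. Equivalently, $t\ne s$ and the edge from $t$ to its parent lies on $T[u,v]$.

A tree edge covers only its lower endpoint.

**Definition 2.2 (Cover digraph).** The digraph $H$ has node set $V\cup\{\sigma\}$. For each edge $uv$ and each vertex $t$ that it covers, $H$ has the following arcs, which are said to be *generated* by $uv$.

- If $uv$ is inconsistent, there is an arc $\sigma\to t$ of length $d(u)+w(uv)+d(v)$.
- If $uv$ is consistent, there are an arc $u\to t$ of length $w(uv)+d(v)-d(u)$ and an arc $v\to t$ of length $w(uv)+d(u)-d(v)$.

All lengths are nonnegative by the triangle inequality. Let $\delta(t)$ be the distance from $\sigma$ to $t$ in $H$. We will prove that
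$$\delta(t)=d(t)+q(t).$$

The length of an arc does not depend on which covered vertex is its head. Consequently, on a shortest path of $H$ with the fewest arcs, no generating edge covers a later head. This fact guarantees that the corresponding route in $G$ is simple, which is the job otherwise done by shrinking blossoms in sorted order.

### 2.3 An Overview of the Algorithm

The digraph $H$ can have $\Theta(mn)$ arcs, but the vertices covered by an edge are described by one tree path. We split that path at a centroid and let different edges share the pieces. The algorithm has four steps.

1. Compute $d$, $T$ and the normalized labels.
2. Build a compressed version $H'$ of $H$.
3. Compute single-source shortest paths in $H'$, and output $q=\delta-d$.
4. For a specified target, read the non-tree edges of its path from $H'$, and recover the tree edges by a parity count.

## 3 Proof of Theorem 1.1

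### 3.1 From Unorthodox Paths to the Cover Digraph

**Lemma 3.1.** *Every unorthodox $s$–$t$ path $Q$ satisfies $\delta(t)\le d(t)+w(Q)$.*

*Proof.* There are finitely many paths, so we may use induction on $w(Q)$. Since $t\ne s$, the path starts outside $T_t$ and ends inside it. Let $yz$ be its last edge entering $T_t$, with $z\in T_t$. This edge covers $t$. Put
$$P=Q[s,y],\qquad R=Q[z,t],\qquad P'=T[s,t]\circ\overline R .$$
The path $R$ lies in $T_t$, and $T[s,t]$ meets $T_t$ only in $t$. Hence $P'$ is a simple $s$–$z$ path. We have $w(P)\ge d(y)$, $w(P')\ge d(z)$, and
$$w(P)+w(yz)+w(P')=d(t)+w(Q).\tag{1}$$
At least one factor of $\psi(Q)=\psi(P)\,\psi(y,z)\,\psi(R)$ differs from $1$.

**(Case 1)** The edge $yz$ is inconsistent. The arc $\sigma\to t$ gives
$$\delta(t)\le d(y)+w(yz)+d(z).$$

**(Case 2)** The edge $yz$ is consistent and $\psi(P)\ne1$. Since $w(P)<w(Q)$, induction gives $\delta(y)\le d(y)+w(P)$. The arc $y\to t$ then gives
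$$\delta(t)\le w(P)+w(yz)+d(z).$$

**(Case 3)** The edge $yz$ is consistent and $\psi(R)\ne1$. Then $P'$ is unorthodox and $z\ne t$. As $z$ is a proper descendant of $t$,
$$w(P')=d(t)+w(R)<d(z)+w(R)\le w(Q).$$
Induction gives $\delta(z)\le d(z)+w(P')$. The arc $z\to t$ then gives
$$\delta(t)\le d(y)+w(yz)+w(P').$$

In each case, the bound is at most the left side of (1). ∎

### 3.2 From the Cover Digraph to Unorthodox Paths

Call a walk from $\sigma$ in $H$ *optimal* if it has minimum length among the walks with its endpoints and, subject to this, the fewest arcs. Fix an optimal walk $\sigma=t_0,t_1,\dots,t_k$. Let $e_j$ generate its $j$-th arc, and let $L_j$ be the total length of its first $j$ arcs.

The edge $e_j$ covers $t_j$. The edge $e_1$ is inconsistent. For $j\ge2$, the edge $e_j$ is consistent and has $t_{j-1}$ as an endpoint.

**Lemma 3.2.** *If $i<j$, then $e_i$ does not cover $t_j$.*

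*Proof.* Otherwise $e_i$ generates an arc $t_{i-1}\to t_j$ with the same length as the $i$-th arc. Substitute it for arcs $i,\dots,j$. Since lengths are nonnegative, the new walk is no longer, and it has fewer arcs. ∎

**Lemma 3.3.** *For each $1\le j\le k$ there is an unorthodox $s$–$t_j$ path $Q_j$ of length $L_j-d(t_j)$. Its non-tree edges are exactly the non-tree edges among $e_1,\dots,e_j$.*

*Proof.* We use induction on $j$ and write $t=t_j$. Note that $T[s,x]$ avoids $T_t$ whenever $x\notin T_t$.

**Basis.** Write $e_1=yz$ with $z\in T_t$ and $y\notin T_t$. Then
$$Q_1=T[s,y]\circ e_1\circ T[z,t]$$
is simple and has label $\psi(y,z)\ne1$. Its length is $d(y)+w(e_1)+d(z)-d(t)=L_1-d(t)$.

**Induction step.** Write $u=t_{j-1}$ and $e_j=uv$, so that
$$L_j=L_{j-1}+w(e_j)+d(v)-d(u).\tag{2}$$
By Lemma 3.2 and the induction hypothesis, no non-tree edge of $Q_{j-1}$ covers $t$. Thus $Q_{j-1}$ can cross the boundary of $T_t$ only along the parent edge of $t$. Being simple, it crosses at most once.

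**(Case 1)** $u\notin T_t$ and $v\in T_t$. Both ends of $Q_{j-1}$ are outside $T_t$, so it avoids $T_t$. Hence
$$Q_j=Q_{j-1}\circ e_j\circ T[v,t]$$
is simple, and its label is $\psi(Q_{j-1})\ne1$. Its length is
$$\bigl(L_{j-1}-d(u)\bigr)+w(e_j)+\bigl(d(v)-d(t)\bigr),$$
which equals $L_j-d(t)$ by (2).

**(Case 2)** $u\in T_t$ and $v\notin T_t$. We claim that each of $e_1,\dots,e_{j-1}$ has both ends in $T_t$.

Suppose that $t_i\in T_t$ for some $1\le i<j$, as is the case for $i=j-1$. Since $e_i$ covers $t_i$, it has an end in $T_{t_i}\subseteq T_t$. Since it does not cover $t$, both its ends are in $T_t$. If $i\ge2$, one of these ends is $t_{i-1}$. The claim follows by downward induction on $i$.

So the part of $Q_{j-1}$ before it enters $T_t$ consists of tree edges. Therefore $Q_{j-1}=T[s,t]\circ R$, where $R$ is a $t$–$u$ path inside $T_t$ with $\psi(R)\ne1$. Set
$$Q_j=T[s,v]\circ e_j\circ\overline R .$$
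This path is simple, and its label is $\psi(R)^{-1}\ne1$. Its length is
$$d(v)+w(e_j)+\bigl(L_{j-1}-d(u)-d(t)\bigr)=L_j-d(t).$$

In both cases, $Q_j$ contains $e_j$ and every non-tree edge of $Q_{j-1}$, and all its other edges belong to $T$. ∎

A path is determined by its endpoints and its non-tree edges, as follows.

**Lemma 3.4.** *Let $Q$ be an $s$–$t$ path whose set of non-tree edges is $F$. Put one token on $t$ and one on each end of each edge of $F$. For $x\ne s$, the parent edge of $x$ belongs to $Q$ if and only if $T_x$ holds an odd number of tokens.*

*Proof.* The path crosses the boundary of $T_x$ an odd number of times exactly when $t\in T_x$. Each crossing uses either the parent edge of $x$ or an edge of $F$ with exactly one end in $T_x$. Edges of $F$ with zero or two ends in $T_x$ contribute an even number of tokens. ∎

### 3.3 Compressing the Cover Digraph

Take a centroid decomposition of $T$. At level $0$, the only component is $T$. The components at level $i+1$ arise by deleting a centroid from each component at level $i$. There are $O(\log n)$ levels. If $x$ belongs to a level-$i$ component, let $c_i(x)$ be its centroid.

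For an edge $uv$ of $G$, let $i(uv)$ be the last level at which $u$ and $v$ lie in the same component. The centroid $c$ of that component either is one of $u,v$ or separates them. Hence
$$E(T[u,v])=E(T[u,c])\cup E(T[v,c]).\tag{3}$$

**Definition 3.5 (Compressed digraph).** For each vertex $x$, the digraph $H'$ has a *main node* $x$, a node $x^\star$, and a node $(x,i)$ for every level $i$ at which $x$ belongs to a component. Its source is $s^\star$.

The *silent* arcs have length zero and are of two kinds.

- There is an arc $x^\star\to y^\star$ for each child $y$ of $x$.
- If $x\ne c_i(x)$, let $x'$ follow $x$ on $T[x,c_i(x)]$. There are arcs from $(x,i)$ to $(x',i)$ and to the main node of the lower endpoint of $xx'$.

The remaining arcs are *marked* by edges $uv$ of $G$. Put $i=i(uv)$.

- If $uv$ is inconsistent, there are arcs $u^\star\to(u,i)$ and $v^\star\to(v,i)$, each of length $d(u)+w(uv)+d(v)$.
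- If $uv$ is consistent, there are arcs $u\to(u,i)$ and $u\to(v,i)$, each of length $w(uv)+d(v)-d(u)$. There are also two arcs with $u$ and $v$ interchanged.

Compare walks in $H'$ lexicographically by length, number of marked arcs, and total number of arcs. Every arc has a strictly positive cost in this order. Among parallel arcs, only a cheapest one is needed.

**Theorem 1.1 (formal).** *The digraph $H'$ has $O(n\log n)$ nodes and $O(m+n\log n)$ arcs. The distance from $s^\star$ to the main node $t$ is $d(t)+q(t)$. If it is finite, the non-tree edges marking a lexicographically shortest $s^\star$–$t$ path are exactly the non-tree edges of a shortest unorthodox $s$–$t$ path in $G$.*

*Proof.* The size bounds are immediate from the definition.

Every $x^\star$ is reachable from $s^\star$ by silent arcs, and no silent arc leaves a main node. From $(x,i)$, silent arcs reach exactly those main nodes whose parent edges lie on $T[x,c_i(x)]$. By (3), the main nodes silently reachable from $(u,i(uv))$ or $(v,i(uv))$ are exactly the vertices covered by $uv$.

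Thus a walk in $H'$ from $s^\star$ to $t$ projects to a walk in $H$ from $\sigma$ to $t$ of the same length, with one arc for each marked arc. Conversely, every such walk in $H$ arises in this way. A lexicographically shortest path therefore projects to an optimal walk, of length $\delta(t)$.

Lemma 3.1 gives $\delta(t)\le d(t)+q(t)$. Lemma 3.3 gives the reverse inequality, together with a path attaining it that has the stated non-tree edges. ∎

## 4 The Details of Our Algorithms

### 4.1 Models and Subroutines

The sequential algorithm compares, adds and subtracts weights. The parallel algorithm runs on a PRAM. In CONGEST, the network is $G$ itself. Vertices have distinct $O(\log n)$-bit identifiers, know the weights and labels of their incident edges, and send $O(\log n)$ bits along each edge per round.

We use the following published results.

- **(S1) [8].** In a digraph with $M$ arcs, at most $M+1$ nodes and nonnegative real lengths, single-source distances can be computed deterministically in $O(M\log^{2/3}M)$ time. Lengths are only compared and added.
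- **(S2) [3, 17].** In a digraph with polynomially bounded nonnegative integer lengths, single-source distances can be computed with high probability using $\tilde O(m)$ work and $n^{1/2+o(1)}$ depth. In CONGEST, with communication along the underlying undirected graph, they can be computed in $\tilde O(\sqrt n+D)+n^{2/5+o(1)}D^{2/5}$ rounds.
- **(S3) [1, 5, 20].** Given an $n$-vertex tree with semigroup elements on its edges and $m$ of its paths, one can construct a straight-line program that evaluates the products along these paths. Its size and its construction time are $O((n+m)\alpha(n))$.

With (S1), we use lexicographic triples directly as lengths. With (S2), an arc of length $\ell$ receives the integer cost
$$N^2\ell+N\cdot[\text{the arc is marked}]+1,$$
where $N$ exceeds the number of nodes. These costs are polynomially bounded and induce the lexicographic order on simple paths.

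All costs are positive. So a shortest-path tree is obtained from the distances by letting each reachable node other than the source select any tight incoming arc.

### 4.2 Sequential Algorithm

*Proof of Theorem 1.2(1).* Compute $d$ and $T$ with (S1), and normalize the labels in linear time.

To avoid the logarithmic overhead of centroids, we compress $H$ using (S3). Assign to each tree edge the singleton containing its lower endpoint, and take set union as the semigroup operation. We only construct the program and never evaluate it. For each edge $uv$, some gate $g(uv)$ represents the set of vertices covered by $uv$.

Identify the inputs of the program with the main nodes, and add a silent arc from each gate to its operands. For an inconsistent edge $uv$, add the marked arc $\sigma\to g(uv)$. For a consistent edge, add the marked arcs $u\to g(uv)$ and $v\to g(uv)$. Their lengths are those of Definition 2.2.

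The main nodes silently reachable from $g(uv)$ are exactly the vertices covered by $uv$. The proof of Theorem 1.1 therefore applies to this digraph, which has size $O(m\,\alpha(n))$. A second call to (S1) gives $q$.

For a specified target, follow parent pointers to collect the marking edges, and apply Lemma 3.4 in linear time. ∎

### 4.3 Parallel and CONGEST Algorithms

Besides (S2), both algorithms need two operations on a rooted forest. A *subtree sum* gives each vertex the sum of the values of its descendants. A *root product* gives each vertex the ordered product of the values on the path from its root. The latter includes broadcasting from the root.

**Lemma 4.1.** *For $O(\log n)$-bit values, both operations take $\tilde O(n)$ work and polylogarithmic depth on a PRAM. For a forest contained in the network, they take $\tilde O(\sqrt n+D)$ CONGEST rounds with high probability.*

*Proof.* On a PRAM, use Euler tours and pointer jumping. The distributed procedure is also standard, and we recall it.

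Sample each non-root vertex with probability $\min\{1,c\log n/\sqrt n\}$ for a large constant $c$, and cut its parent edge. With high probability, there are $\tilde O(\sqrt n)$ sampled vertices and every resulting fragment has depth $O(\sqrt n)$.

First perform the operation inside the fragments. Each sampled vertex then broadcasts its identifier, the root of its parent's fragment, and one value. For sums, this value is the total of its own fragment. For products, it is the product from the root of its parent's fragment down to itself. Pipelining over a BFS tree takes $\tilde O(\sqrt n+D)$ rounds.

Each sampled vertex can now compute its answer locally. One more sweep inside the fragments completes the operation. ∎

**Lemma 4.2.** *Given $T$ and $d$, the digraph $H'$ can be constructed with $\tilde O(m)$ work and polylogarithmic depth. In CONGEST, each vertex can learn the arcs incident to its copies in $\tilde O(\sqrt n+D)$ rounds.*

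*Proof.* One root product gives $p$, and hence the normalized labels.

At each level of the decomposition, the components are vertex-disjoint subtrees with the orientation inherited from $T$. Compute subtree sizes within the components, and broadcast the identifier and size of each component.

Call a vertex *large* if its subtree contains more than half of its component. The large vertices form a path from the component's root, and the deepest one is a centroid. The direction toward this centroid is the large child for any other large vertex, and the parent for any vertex that is not large. This determines the silent arcs at that level.

After $O(\log n)$ levels, the endpoints of each edge $uv$ exchange their distances and component identifiers. This determines $i(uv)$ and the marked arcs. ∎

*Proof of Theorem 1.2(2).* Apply (S2) to $G$, construct $H'$ by Lemma 4.2, and apply (S2) to $H'$. Theorem 1.1 gives $q$, and the size of $H'$ gives the stated bounds.

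For a specified $t$, one subtree sum identifies its ancestors in the shortest-path tree of $H'$, and hence the marking edges. A second subtree sum, in $T$, applies Lemma 3.4. List ranking puts the edges of the path in order. ∎

*Proof of Theorem 1.2(3).* We perform the same steps. It remains to simulate an algorithm on $H'$ in the network $G$.

Vertex $x$ hosts the nodes $x$, $x^\star$ and $(x,i)$. Every arc of $H'$ joins nodes with the same host or with adjacent hosts, and each edge of $G$ carries $O(\log n)$ arcs.

To control the diameter, add a dummy arc between the main nodes of every two adjacent vertices. Also add one from each main node to every other node with the same host. Give the dummy arcs a polynomially bounded cost $\Lambda$ larger than the total cost of all other arcs. Finite distances are unchanged, and a distance of at least $\Lambda$ identifies a node that was unreachable.

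The resulting virtual network has $O(n\log n)$ nodes and hop diameter at most $D+2$. Each of its rounds takes $O(\log n)$ rounds in $G$. Running (S2) on it gives $q$ within the stated bound.

For a specified $t$, apply Lemma 4.1 in the virtual network to identify the path to $t$. Each marked arc is hosted at an endpoint of its marking edge, which informs the other endpoint. A subtree sum in $T$ and Lemma 3.4 then tell every vertex which of its incident edges belong to the output path. ∎

## 5 Concluding Remarks

Shortest odd, even and non-zero paths reduce to two ordinary shortest-path computations, with small overhead in each of the three models. Two questions remain.

First, our second computation is directed and relies on exact distances. The reduction therefore does not transfer Thorup's linear-time algorithm for undirected graphs with integer weights [21]. Nor does it transfer the polylogarithmic-depth approximation algorithms for undirected graphs.

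Second, the reduction uses the fact that $T$ can be computed before any blossom is considered. For alternating paths with respect to an arbitrary matching, even the first arrival at a vertex may depend on earlier blossoms. Bipartite matching is now known to be in NC [4], and general matching has an almost-linear sequential algorithm [9]. Finding one augmenting path in a general graph with near-linear work and sublinear depth is not resolved here.
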